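\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Rigidity of spherical symplectic fibrations]{A short proof of the
rigidity of spherical symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geiges and Zehmisch that a
symplectic sphere bundle over the circle is cobordant only to sphere
bundles of the same fibre area.
\end{abstract}

\subjclass[2020]{53D35; 32Q65, 57R17, 57R90}

\maketitle

\section{Introduction}
In \cite{geze17} Geiges and Zehmisch determined which symplectic surface
bundles over the circle can be joined by a connected symplectic
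$4$-manifold. Such bundles occur halfway through Eliashberg's
construction of symplectic caps~\cite{elia04}. The purpose of this note
is to derive the main theorem of \cite{geze17} directly from four
textbook properties of holomorphic curves.

\begin{defn}
Let $V$ be a closed, connected, oriented $3$-manifold with a fibration
$\theta\co V\rightarrow S^1$, and let $\omega$ be a closed $2$-form
on $V$ that is non-degenerate on the fibres. We call $(V,\omega)$ a
\textbf{symplectic fibration}. The fibres are oriented by~$\omega$, and
the integral of $\omega$ over any one of them is the
\textbf{fibre area}.
\end{defn}

We take the fibres to be connected, as can be arranged by lifting
$\theta$ to a finite cover of~$S^1$. The main result is the following.

\begin{thm}[Geiges--Zehmisch]
\label{thm:rigid}
Suppose that $(W,\Omega)$ is a compact, connected symplectic
$4$-manifold, and that $\Omega$ makes every component of $\partial W$ a
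symplectic fibration. If some boundary fibre is a sphere, then every
boundary fibre is a sphere. Moreover, all these spheres are homologous
in~$W$, and so they have the same area.
\end{thm}

The first assertion is \cite[Theorem~1]{geze17}. It is proved there by
capping off boundary components and then appealing either to a theorem of
McDuff \cite{mcdu90,mcdu91} or to Seiberg--Witten theory. The equality
of areas takes a separate argument \cite[Section~4]{geze17}, based on
the classification of ruled symplectic $4$-manifolds and the light cone
lemma.

We obtain both assertions at once, inside $W$ itself, from any compatible
almost complex structure for which the fibres in a collar are
holomorphic. No genericity is needed. The holomorphic spheres of negative
self-intersection are countable in number, so their complement is
connected. In this complement, the points lying on an embedded
holomorphic sphere in the class of the spherical fibre form an open and
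closed set. Hence such spheres reach every component of the collar,
where they have to be fibres. The relation to earlier work, in
particular that of Alboresi~\cite{albo17}, is discussed in
Section~\ref{subsection:earlier}.

\begin{defn}
Two symplectic fibrations $(V^0,\omega^0)$ and $(V^1,\omega^1)$ are
\textbf{cobordant} if some compact, connected symplectic $4$-manifold
$(W,\Omega)$ has oriented boundary $V^1\sqcup -V^0$, with
$\Omega|_{TV^i}=\omega^i$ for $i=0,1$.
\end{defn}

By \cite[Theorem~2]{geze17}, there are no obstructions to cobordism
beyond those in Theorem~\ref{thm:rigid}.

\begin{thm}[Geiges--Zehmisch]
\label{thm:flex}
(a) Symplectic fibrations whose fibres have positive genus are all
cobordant to each other.

(b) Symplectic fibrations with spherical fibres are classified up to
cobordism by their fibre area.
\end{thm}

For completeness we prove this as well, in Sections \ref{section:a}
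and~\ref{section:b}. There we keep to the plan of \cite{elia04} and
\cite{geze17}, but a linear interpolation of forms replaces the analysis
of flux and Hamiltonian holonomy. The proof of Theorem~\ref{thm:rigid}
does not depend on these sections.

\section{Proof of Theorem~\ref{thm:rigid}}
\subsection{Four facts about holomorphic curves}
Let $(X,\Omega)$ be a symplectic $4$-manifold without boundary, and $J$
any compatible almost complex structure. By a \emph{curve} we mean the
image of a non-constant $J$-holomorphic map from a closed, connected
Riemann surface. A curve has a somewhere injective parametrisation,
unique up to biholomorphism, through which all its other holomorphic
parametrisations factor \cite[Section~2.5]{mcsa04}. This defines its
homology class. The curve is \emph{rational} if the domain of that
parametrisation is~$S^2$.

\begin{itemize}
\item[(F1)] \emph{Positivity of intersections}
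\cite[Theorem~2.6.3]{mcsa04}. Distinct curves $C,C'$ satisfy
$C\bullet C'\geq 0$, with equality if and only if they are disjoint.

\item[(F2)] \emph{Adjunction} \cite[Lecture~2]{wend20}. A rational curve
$C$ satisfies
\[ c_1(C)=2+C\bullet C-2\delta(C),\]
where $\delta(C)$ is a non-negative integer that vanishes if and only if
$C$ is embedded.

\item[(F3)] \emph{Local deformations} \cite{hls97},
\cite[Lecture~1]{wend20}. If $C$ is an embedded rational curve with
$C\bullet C=0$, then the embedded rational curves homologous to $C$
cover a neighbourhood of~$C$.

\item[(F4)] \emph{Gromov compactness} \cite{grom85},
\cite[Chapter~5]{mcsa04}; see \cite{ivsh00} for non-compact~$X$. Let
$L_n$ be rational curves in one class~$A$, all contained in one compact
subset of~$X$, and let $p_n\in L_n$ converge to~$p$. Then
\[ A=m_1[C_1]+\cdots+m_k[C_k]\]
for some integers $m_i\geq 1$ and pairwise distinct rational curves
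$C_i$ whose union is connected and contains~$p$.
\end{itemize}

Fact (F3) holds for every $J$ because a Cauchy--Riemann operator on a
trivial line bundle over $S^2$ is onto, with a $2$-dimensional kernel
whose non-zero elements vanish nowhere. In (F4), the $C_i$ are the
images of the non-constant components of a limiting stable map.

\subsection{The collar}
Let $(W,\Omega)$ be as in the theorem, and put $X=\Int(W)$. Choose a
collar $[0,1]\times\partial W$ of $\partial W=\{0\}\times\partial W$ so
thin that $\{s\}\times\Sigma$ is symplectic for every $s\in[0,1]$ and
every boundary fibre~$\Sigma$. For $0<s<1$ we call these surfaces
\emph{collar fibres}. They fill out $N=(0,1)\times\partial W\subset X$.

Over the collar, $TW$ is the sum of the tangent planes to the surfaces
$\{s\}\times\Sigma$ and their $\Omega$-orthogonal complements. Choose a
compatible complex structure on each summand, and extend their sum to a
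compatible almost complex structure $J$ on~$W$. The collar fibres are
now embedded curves in~$X$.

By decreasing $s$ one can push a collar fibre $F$ off any compact subset
of~$X$. Hence
\begin{equation}
\label{eqn:zero}
F\bullet B=0\quad\text{for all $B\in H_2(X;\Z)$.}
\end{equation}
Together with (F1) this shows:
\begin{equation}
\label{eqn:trap}
\text{Every curve in $X$ that meets $N$ is a collar fibre.}
\end{equation}

Let $A$ be the class of a spherical collar fibre. By \eqref{eqn:zero}
and (F2) we have $A\bullet A=0$ and $c_1(A)=2$. Define two subsets
of~$X$:
\begin{align*}
U&=\text{the union of all embedded rational curves in the class $A$},\\
Z&=\text{the union of all rational curves of negative self-intersection}.
\end{align*}
The set $U$ is open by~(F3), and $Z$ is disjoint from $N$ by
\eqref{eqn:zero} and~\eqref{eqn:trap}.

\subsection{An open and closed set}

\begin{lem}
\label{lem:connected}
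The complement $X\setminus Z$ is connected.
\end{lem}

\begin{proof}
By (F1), a class of negative square contains at most one curve. Since
$H_2(X;\Z)$ is countable, $Z$ is the union of the images of countably
many smooth maps $u_j\co S^2\rightarrow X$.

The rest is general position. Identify a coordinate neighbourhood
$D\subset X$ with~$\R^4$, and let $p\in D\setminus Z$. If the segment
from $p$ to $r\in D$ meets~$Z$, then $r$ lies in the image of one of the
maps
\[ u_j^{-1}(D)\times\R\longrightarrow\R^4,\qquad
(z,t)\longmapsto p+t\bigl(u_j(z)-p\bigr).\]
Their domains are $3$-dimensional, so these points $r$ form a null set.
Thus any two points of $D\setminus Z$ can be joined in $D\setminus Z$ by
two segments. Since $Z$ is itself a null set, overlapping coordinate
neighbourhoods share a point outside~$Z$. As $X$ is connected, the lemma
follows.
\end{proof}

\begin{lem}
\label{lem:closed}
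The closure of $U$ in $X$ is contained in $U\cup Z$.
\end{lem}

\begin{proof}
Suppose that $p_n\rightarrow p\in X$, where $p_n$ lies on an embedded
rational curve $L_n$ in the class~$A$. Choose $\varepsilon\in(0,1)$ such
that $[0,\varepsilon)\times\partial W$ contains none of the~$p_n$.
By~\eqref{eqn:trap}, the $L_n$ stay in the complement of this set, which
is a compact subset of~$X$. So (F4) gives $A=\sum_{i=1}^k m_i[C_i]$,
with $p\in C_1$, say. From \eqref{eqn:zero} we obtain
\begin{equation}
\label{eqn:zariski}
0=A\bullet C_1=m_1\,C_1\bullet C_1+\sum_{i=2}^k m_i\,C_i\bullet C_1.
\end{equation}

If $k\geq 2$, then $C_1$ meets one of the other~$C_i$, because the union
is connected. By (F1) the last sum in \eqref{eqn:zariski} is positive.
Hence $C_1\bullet C_1<0$, and $p\in Z$.

If $k=1$, then $C_1\bullet C_1=0$, and (F2) gives
\[ 2=c_1(A)=m_1c_1(C_1)=2m_1\bigl(1-\delta(C_1)\bigr).\]
This forces $m_1=1$ and $\delta(C_1)=0$. Hence $C_1$ is embedded and
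represents~$A$, and $p\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The set $U\setminus Z$ is open in $X\setminus Z$, and closed in
$X\setminus Z$ by Lemma~\ref{lem:closed}. It contains the collar fibre
that defined~$A$. By Lemma~\ref{lem:connected} it is all of
$X\setminus Z$, so $N\subset U$. Every collar fibre therefore meets an
embedded rational curve in the class~$A$, and by \eqref{eqn:trap} it
equals that curve. Thus all collar fibres, and with them all boundary
fibres, are spheres representing~$A$.
\end{proof}

\subsection{Earlier arguments}
\label{subsection:earlier}
There are four proofs of the first assertion of Theorem~\ref{thm:rigid}
in \cite[Section~2]{geze17}, and each of them attaches caps. The first
uses symplectic sums, open books and a manifold with disconnected convex
boundary to reduce the claim to \cite[Theorem~5.1]{mcdu91}. The second
blows down exceptional spheres and invokes the classification
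in~\cite{mcdu90}. The third, due to Baykur, uses Seiberg--Witten theory.
The fourth, due to Presas, arrives at \cite{mcdu91} by way of the
Eliashberg--Thurston perturbation of foliations.

Closest to our proof is the work of Alboresi \cite[Theorem~A]{albo17}.
He proves the analogous statement for the singular locus of a
log-symplectic $4$-manifold. To do so, he establishes smoothness and
compactness results for the moduli space of spheres and applies McDuff's
argument, with a maximum principle near the singular locus. For related
results in higher dimensions see Suhr--Zehmisch~\cite{suze14} and
Gironella--Yu~\cite{giyu26}.

The idea of sweeping out a manifold by holomorphic spheres belongs to
Gromov~\cite{grom85} and McDuff~\cite{mcdu90,mcdu91}. Almost complex
structures that make the fibres in a collar holomorphic appear in
\cite[Section~5]{dgz14} and in~\cite{suze14,albo17}.
Equation~\eqref{eqn:zariski} is the familiar computation behind Zariski's
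lemma on reducible fibres. On closed manifolds, reducible curves for
non-generic $J$ have been studied in much greater depth by Li and
Zhang~\cite{lizh15,zhan16}.

The saving here comes from combining \eqref{eqn:zero} with
Lemma~\ref{lem:connected}. All we need to know about a degenerate curve
is that its components have negative square, and this takes the single
line~\eqref{eqn:zariski}. So there is no perturbation of~$J$, no index
count for bubbles, no blowing down, and no global moduli space or
mapping degree. The only inputs, (F1)--(F4), are among the foundations
on which the classification in \cite{mcdu90} is built.

\section{Proof of Theorem~\ref{thm:flex} (a)}
\label{section:a}
We orient the base circle so that $\rmd\theta\wedge\omega>0$. The first
lemma is an instance of Thurston's construction~\cite{thur76}.

\begin{lem}
\label{lem:interpolate}
Let $(V,\omega^0)$ and $(V,\omega^1)$ be symplectic fibrations with the
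same projection~$\theta$. If $[\omega^0]=[\omega^1]\in H^2(V;\R)$, then
they are cobordant.
\end{lem}

\begin{proof}
Write $\omega^1=\omega^0+\rmd\lambda$. The forms
$\omega^s=(1-s)\omega^0+s\omega^1$, $s\in[0,1]$, are positive on the
fibres. On $[0,1]\times V$, the closed form
$\Omega=\omega^0+\rmd(s\lambda)+K\,\rmd s\wedge\rmd\theta$ has the
required boundary values, and
\[ \Omega\wedge\Omega=
2\,\rmd s\wedge(\lambda+K\,\rmd\theta)\wedge\omega^s\]
is positive if the constant $K$ is large.
\end{proof}

We shall use the following standard results.

\begin{itemize}
\item[(G1)] Every mapping class of a closed, oriented surface of positive
genus is a product of right-handed Dehn twists along non-separating
curves. This follows from the Dehn--Lickorish theorem and the chain
relation \cite[Chapter~4]{fama12}.

\item[(G2)] Let $\pi\co Y\rightarrow S^2$ be a Lefschetz fibration on a
closed, oriented $4$-manifold, with connected fibres and non-separating
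vanishing cycles. Let $c\in H^2(Y;\R)$ be positive on the fibre. Then,
for large~$K$, the class $c+K\pi^*[\omega_{S^2}]$ contains a symplectic
form that induces the given orientation and is positive on the regular
fibres \cite[Theorem~2.7]{gomp05}.

\item[(G3)] Two symplectic $4$-manifolds can be summed along closed,
connected symplectic surfaces in their interiors that have equal genus,
equal area and trivial normal bundles. The forms are unchanged outside
arbitrarily small neighbourhoods of these surfaces~\cite{gomp95}.
\end{itemize}

The next lemma is contained in \cite[Theorem~3.1]{elia04}. The use of
Lefschetz fibrations with vanishing first homology is taken from there,
where it is credited to Akbulut--Ozbagci and Kronheimer--Mrowka.

\begin{lem}
\label{lem:fill}
Every symplectic fibration $(V,\omega)$ of positive fibre genus is the
oriented boundary of a compact, connected symplectic $4$-manifold.
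\end{lem}

\begin{proof}
By (G1), the fibred manifolds $\pm V$ bound Lefschetz fibrations
$W_{\pm}\rightarrow D^2$ with non-separating vanishing cycles and with
fibres oriented by~$\omega$. Since (G1) applies to all mapping classes,
we may prescribe any initial string of twists in the factorisations. So
we can make the vanishing cycles span the first homology of the fibre.
Then
\[ H^3(W_{\pm},\partial W_{\pm};\R)\cong H_1(W_{\pm};\R)=0.\]
Hence $[\omega]$ extends over $W_+$ and over~$W_-$, and by
Mayer--Vietoris it extends to a class $c$ on $Y=W_+\cup_V W_-$. The
symplectic form given by (G2) restricts on $V$ to a form that is
positive on the fibres and cohomologous to~$\omega$. Glue the cobordism
of Lemma~\ref{lem:interpolate} to~$W_+$, using the neighbourhood theorem
for hypersurfaces in symplectic manifolds.
\end{proof}

\begin{lem}
\label{lem:torus}
The manifold in Lemma~\ref{lem:fill} can be chosen such that its
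interior contains a symplectic torus of area~$1$ with trivial normal
bundle.
\end{lem}

\begin{proof}
Let $\Sigma$ be a collar fibre in that manifold, with induced area
form~$\sigma$. Choose a non-separating simple closed curve
$a\subset\Sigma$ and a closed $1$-form $\alpha$ on $\Sigma$ with
$\int_a\alpha=1$. After adding an exact form, we may assume that
$\alpha|_{Ta}$ vanishes nowhere. On $\Sigma\times\R^2/\Z^2$ the closed
form
\[ \sigma+\rmd x\wedge\rmd y+\alpha\wedge\rmd x\]
has square $2\sigma\wedge\rmd x\wedge\rmd y$, so it is symplectic. The
surfaces $\Sigma\times\{(0,0)\}$ and $a\times\{y=1/2\}$ are disjoint and
symplectic, with trivial normal bundles, and the second is a torus of
area~$1$. Now apply (G3) to $\Sigma$ and $\Sigma\times\{(0,0)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}~(a)]
Apply Lemma~\ref{lem:torus} to $(-V^0,\omega^0)$ and to
$(V^1,\omega^1)$. As in \cite[Section~3]{geze17}, the sum of the two
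resulting manifolds along their tori is a cobordism.
\end{proof}

\section{Proof of Theorem~\ref{thm:flex} (b)}
\label{section:b}
Cobordant spherical fibrations have equal fibre areas by
Theorem~\ref{thm:rigid}. Conversely, an oriented $S^2$-bundle over $S^1$
is trivial. So any two spherical fibrations can be identified with
$S^1\times S^2$, respecting the projections and the orientations of
fibre and total space. If the fibre areas agree, the two forms are
cohomologous, and Lemma~\ref{lem:interpolate} provides a cobordism.\qed

\end{document}
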